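\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the Gy\H{o}ri--Keszegh theorem on
edge-disjoint triangles in $K_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Gy\H{o}ri and Keszegh
that an $n$-vertex $K_4$-free graph with $e$ edges has at least $e-n^2/4$
edge-disjoint triangles. In place of symmetrization it uses the largest
root of a cubic polynomial.
\end{abstract}

\section{Introduction}

The edges of any $n$-vertex graph can be decomposed into cliques whose
orders sum to at most $2\lfloor n^2/4\rfloor$, by a theorem of Gy\H{o}ri
and Kostochka \cite{ek} and of Chung \cite{chung}. Erd\H{o}s asked whether
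a total cost of at most $\lfloor n^2/4\rfloor$ can be achieved when a
clique of order $i$ costs $i-1$. In a $K_4$-free graph the cost of a
decomposition is the number of edges minus the number of triangles used,
so in this case, studied by Gy\H{o}ri \cite{survey}, the question is one of
packing triangles. Huang and Shi \cite{hs} found $32/35$ of the required
number of triangles, and Gy\H{o}ri and Keszegh solved the problem.

\begin{thm}[\cite{gk}]\label{thm:main}
If a $K_4$-free graph has $n$ vertices and $n^2/4+k$ edges, then it has at
least $\lceil k\rceil$ pairwise edge-disjoint triangles.
\end{thm}

The proof in \cite{gk} has two parts. The easy one is a lemma of Huang and
Shi: if the vertices can be partitioned into $r$ cliques, then some
edge-disjoint family contains at least a $1/r$ fraction of all triangles.
The hard one shows that there are at least $rk$ triangles when the
partition is built greedily. It transforms the graph into a complete
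multipartite one by alternating two symmetrization procedures, and it
controls $r$ along the way with Hall's theorem and a generalized notion of
greedy partition.

We know of no other proof that covers every $n$. He, Ma, Wang and Zu
\cite{hmwz} count triangles by examining triples of cliques in a greedy
partition, and obtain a bound with an error term. For sufficiently large
$n$, Zhang \cite{zhang} answered the question of Erd\H{o}s for all graphs,
and Liu and Zeng \cite{lz} extended Theorem~\ref{thm:main} to larger
cliques; both use linear programming duality and stability arguments. For
the fractional version see He and Ma \cite{hm}, who also refer to a
companion paper on density-dependent refinements, which we have not seen.

In this note we keep the lemma of Huang and Shi and replace the whole of
the hard part. For a $K_4$-free graph with $n$ vertices, $e=n^2/4+k$ edges
and $t$ triangles, let $\beta$ be the largest real root of
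$x^3-nx^2+ex-t$. This equation can be rewritten as
$$t/\beta=k+(\beta-n/2)^2,$$
so it is enough to partition the vertices into at most $\beta$ cliques. We
get such a partition from a single vertex-deletion identity. The proof is
self-contained and needs no symmetrization, matching theorem or case
analysis.

Up to a change of variable, the cubic is the dependence polynomial, whose
roots were used to count triangles by Fisher \cite{fisher} and by Fisher
and Solow \cite{fs}. Our contribution is the observation that its largest
root is exactly the quantity needed in the lemma of Huang and Shi, together
with a direct construction of the partition. Section~\ref{sec:remarks} says
more about the origin of the ingredients and about the sharpness of the
bound.

\section{Proof of Theorem \ref{thm:main}}

Fix a $K_4$-free graph $G$ with vertex set $V$, where $|V|=n\ge1$, and with
$e=n^2/4+k$ edges. We write $t$ for its number of triangles and $t_e$ for
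the largest size of a family of edge-disjoint triangles. The set of
neighbors of a vertex $v$ is $N(v)$; note that $v\notin N(v)$.

\begin{defi}
A {\bf clique partition of size $r$} of a set $S\subseteq V$ is a partition
of $S$ into $r$ parts, some possibly empty, in which any two vertices of
the same part are adjacent.
\end{defi}

\begin{lem}[Huang and Shi \cite{hs}]\label{lem:hs}
If $V$ has a clique partition of size $r$, then $t_e\ge t/r$.
\end{lem}

We include their argument, which is also given in \cite{gk}.

\begin{proof}
Number the parts by the residues modulo $r$. Label each vertex with the
number of its part, and each triangle with the sum of its vertex labels
modulo $r$. If two different triangles $uvw$ and $uvw'$ had equal labels,
then $w$ and $w'$ would lie in the same part, and $u,v,w,w'$ would span a
$K_4$. So triangles with equal labels are edge-disjoint, and some label
occurs on at least $t/r$ triangles.
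\end{proof}

\begin{thm}\label{thm:partition}
For some $r\ge1$, the set $V$ has a clique partition of size $r$ and
$t/r\ge k$.
\end{thm}

Together these give $t_e\ge k$, which is Theorem~\ref{thm:main} because
$t_e$ is an integer.

\bigskip

To find the right $r$, we attach a cubic to every set of vertices.

\begin{defi}
For a set $S\subseteq V$ spanning $e(S)$ edges and $t(S)$ triangles, put
$$p_S(x)=x^3-|S|x^2+e(S)x-t(S).$$
Let $\beta$ be the largest real number that is a root of at least one of
the polynomials $p_S$.
\end{defi}

There are finitely many of these polynomials, and a one-element set gives
$x^3-x^2$. Hence $\beta$ exists and $\beta\ge1$. Each $p_S$ is monic and
has no root larger than $\beta$, so
\begin{equation}\label{eq:pos}
p_S(x)>0\ \text{ for } x>\beta,\qquad\text{and}\qquad p_S(\beta)\ge0.
\end{equation}

Let $v\in S$ and $A=S\cap N(v)$. Deleting $v$ from $S$ removes one vertex,
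$|A|$ edges and $e(A)$ triangles, so it adds $x^2-|A|x+e(A)$ to the
polynomial. Since $G$ is $K_4$-free, $t(A)=0$. Thus for $x>0$,
\begin{equation}\label{eq:rec}
p_{S\setminus\{v\}}(x)=p_S(x)+\frac{p_{S\cap N(v)}(x)}{x}.
\end{equation}
For $x\ge\beta$ the last term is nonnegative by \eqref{eq:pos}. Deleting
vertices one at a time, we get
\begin{equation}\label{eq:mono}
p_T(x)\ge p_S(x)\qquad\text{whenever } T\subseteq S \text{ and } x\ge\beta.
\end{equation}

The first lemma shows that $\beta$ is the number described in the
Introduction.

\begin{lem}\label{lem:root}
$p_V(\beta)=0$.
\end{lem}

\begin{proof}
Take $S$ with $p_S(\beta)=0$. Then $0\le p_V(\beta)\le p_S(\beta)=0$ by
\eqref{eq:pos} and \eqref{eq:mono}.
\end{proof}

\begin{lem}\label{lem:cliques}
Every $S\subseteq V$ has a clique partition of size
$r=\lfloor\beta\rfloor$.
\end{lem}

\begin{proof}
We use induction on $|S|$, the empty set being trivial. Put $x=r+1>\beta$.
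Choose $v\in S$ for which $p_{S\cap N(v)}(x)$ is smallest, and call this
value $m$. By \eqref{eq:pos}, $m>0$.

Let $d=|S\setminus N(v)|$, and pass from $S$ to $S\cap N(v)$ by deleting
these $d$ vertices one at a time. By \eqref{eq:rec}, \eqref{eq:mono} and
the choice of $v$, deleting a vertex $u$ from the current set
$T\subseteq S$ raises the value of the polynomial at $x$ by
$$\frac{p_{T\cap N(u)}(x)}{x}\ge\frac{p_{S\cap N(u)}(x)}{x}\ge\frac mx.$$
The value starts at $p_S(x)>0$ and ends at $m$. Therefore $dm/x<m$, so
$d<r+1$, that is, $d\le r$.

One of the $d$ vertices is $v$ itself, so $v$ has at most $r-1$
non-neighbors in $S\setminus\{v\}$. By induction, $S\setminus\{v\}$ has a
clique partition of size $r$. One of its parts contains no non-neighbor of
$v$, and we add $v$ to that part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Take $r=\lfloor\beta\rfloor\ge1$. Lemma~\ref{lem:cliques} provides the
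partition, and Lemma~\ref{lem:root} gives
\begin{equation}\label{eq:final}
\frac tr\ge\frac t\beta=\beta^2-n\beta+e
=k+\Bigl(\beta-\frac n2\Bigr)^2\ge k.
\end{equation}
This proves Theorem~\ref{thm:partition}, and with it
Theorem~\ref{thm:main}.
\end{proof}

\section{Remarks}\label{sec:remarks}

Identity \eqref{eq:rec} is the standard recurrence for the clique
polynomial. Hajiabolhassan and Mehrabadi \cite{hame} showed by elementary
means that passing to an induced subgraph cannot increase the largest root
(in our normalization), which is the content of Lemma~\ref{lem:root}. They
deduced that $\beta$ is at least the independence number. Working in the
range where the polynomials of all induced subgraphs are positive, as in
\eqref{eq:pos} and \eqref{eq:mono}, is familiar from the work of Shearer
\cite{shearer} and of Scott and Sokal \cite{ss} on the local lemma.

We do not claim the inequality in Lemma~\ref{lem:cliques} as a new fact
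either. The number $\beta$ is the growth rate of the partially commutative
monoid defined by $G$ (see \cite{gubarev}). This implies
$\beta\ge1+\lambda$, where $\lambda$ is the largest eigenvalue of the
complement of $G$, and by Wilf's theorem \cite{wilf} the complement has
chromatic number at most $1+\lambda$. Our proof of the lemma avoids both
monoids and eigenvalues; its last paragraph is the usual way of coloring a
graph of bounded degeneracy.

Gy\H{o}ri and Keszegh prove $t\ge rk$ for every greedy partition of size
$r$, even in graphs containing $K_4$. That auxiliary statement is neither
used nor reproved here, since one suitable partition is enough for
Theorem~\ref{thm:main}. For $K_4$-free graphs they also conjectured the
stronger inequality $t\ge r(e-r(n-r))$, which would give
$t_e\ge e-r(n-r)$. The conjectured bound on $t$ was disproved in
\cite{hmwz}. However, \eqref{eq:final} and Lemma~\ref{lem:hs} show that
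both bounds hold with $\beta$ in place of $r$, the first one with equality.

\begin{cor}\label{cor:beta}
Let $G$ be a $K_4$-free graph with $n\ge1$ vertices, $e$ edges and $t$
triangles, and let $\beta$ be the largest real root of $x^3-nx^2+ex-t$.
Then
$$t_e\ge t/\beta=e-\beta(n-\beta).$$
\end{cor}

To see that this is sharp, consider the following examples from \cite{gk}.
Join an independent set of size $s\ge n/2$ completely to a triangle-free
graph with $n-s$ vertices and $f$ edges. Then
$$p_V(x)=(x-s)\bigl(x^2-(n-s)x+f\bigr).$$
The second factor is positive for $x>s$, so $\beta=s$, and
Corollary~\ref{cor:beta} gives $t_e\ge f$. Every triangle uses one of the
$f$ edges, so $t_e=f$. For $s=\lceil n/2\rceil$ we have $f=\lceil k\rceil$,
and equality holds in Theorem~\ref{thm:main} as well.

\begin{thebibliography}{99}

\bibitem{chung}
F. R. K. Chung, On the decomposition of graphs,
{\sl SIAM J. Algebraic Discrete Methods} {\bf 2} (1981), 1--12.

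\bibitem{fisher}
D. C. Fisher, Lower bounds on the number of triangles in a graph,
{\sl J. Graph Theory} {\bf 13} (1989), 505--512.

\bibitem{fs}
D. C. Fisher, A. E. Solow, Dependence polynomials,
{\sl Discrete Math.} {\bf 82} (1990), 251--258.

\bibitem{gubarev}
V. Gubarev, $PC$-polynomial of graph, arXiv:1808.03932 (2018).

\bibitem{survey}
E. Gy\H{o}ri, Edge disjoint cliques in graphs, in
{\sl Sets, Graphs and Numbers (Budapest, 1991)},
Colloq. Math. Soc. J\'anos Bolyai {\bf 60}.

\bibitem{gk}
E. Gy\H{o}ri, B. Keszegh, On the number of edge-disjoint triangles in
$K_4$-free graphs, {\sl Combinatorica} {\bf 37} (2017), 1113--1124;
arXiv:1506.03306.

\bibitem{ek}
E. Gy\H{o}ri, A. V. Kostochka, On a problem of G. O. H. Katona and
T. Tarj\'an, {\sl Acta Math. Acad. Sci. Hungar.} {\bf 34} (1979), 321--327.

\bibitem{hame}
H. Hajiabolhassan, M. L. Mehrabadi, On clique polynomials,
{\sl Australas. J. Combin.} {\bf 18} (1998), 313--316.

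\bibitem{hm}
J. He, F. Ma, Sharp fractional clique packings in clique-free graphs,
arXiv:2611.41062 (2026).

\bibitem{hmwz}
J. He, J. Ma, Y. Wang, C. Zu, On the number of triangles in $K_4$-free
graphs, arXiv:2509.12100 (2025).

\bibitem{hs}
Sh. Huang, L. Shi, Packing triangles in $K_4$-free graphs,
{\sl Graphs Combin.} {\bf 30} (2014), 627--632.

\bibitem{lz}
Z. Liu, Q. Zeng, On the number of edge-disjoint $K_r$ in $K_{r+1}$-free
graphs, arXiv:2611.26669 (2026).

\bibitem{ss}
A. D. Scott, A. D. Sokal, The repulsive lattice gas, the independent-set
polynomial, and the Lov\'asz local lemma,
{\sl J. Stat. Phys.} {\bf 118} (2005), 1151--1261.

\bibitem{shearer}
J. B. Shearer, On a problem of Spencer,
{\sl Combinatorica} {\bf 5} (1985), 241--245.

\bibitem{wilf}
H. S. Wilf, The eigenvalues of a graph and its chromatic number,
{\sl J. London Math. Soc.} {\bf 42} (1967), 330--332.

\bibitem{zhang}
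W. Zhang, Clique decompositions and covers for large graphs,
arXiv:2608.25233 (2026).

\end{thebibliography}
\end{document}
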